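\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Sdet}{{\rm Sdet}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Polyakov's Spin Factor and the One-Particle Propagator}
\vskip 3mm
{\Large\bf for Arbitrary Spin via BRST Cohomology}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}
For every dimension $d\ge3$ and every massive spin, including half-integer
spins and mixed symmetries, we define a sum over paths with Polyakov's spin
factor by a Wiener integral. Its limit is evaluated exactly, with an error
bound. Above spin one the matter part alone contains additional heavy
particles, whose masses we find in closed form. The ghosts of the
transversality constraints carry a spin factor of their own and remove all
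of these particles. The physical propagator has a single pole, and its
residue is the projector on the given spin. On the sphere the same
construction gives the one-loop determinant, with the edge terms appearing
as BRST cohomology at nonzero ghost number.
\end{abstract}
\end{titlepage}

A relativistic particle can be given spin by attaching a frame to its world
line \cite{han} or by adding anticommuting coordinates \cite{ber}. The first,
`classical', method leads to a sum over paths weighted by a phase,
Polyakov's spin factor. For spin $\frac12$ this sum gives the Dirac
propagator \cite{pol,as}, as the `pseudo-classical' method does. For higher
spin it gives first order wave operators with several masses, so that it no
longer describes one particle.

In Ref.~\cite{chl}, Cho, Hyun and Lee applied the BRST path integral to a four
dimensional model \cite{chk} in which constraints tie two frame vectors $u,v$
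to the momentum. Their result is the scalar propagator multiplied by
$\exp(-i\lambda\int u\cdot dv)$. This phase is taken outside the integral
over $u$ and $v$, although it depends on them. The spin structure of the
propagator is therefore left undetermined.

In this letter we carry out the integral over the frames, in a Euclidean
model of the same kind, for any spin and any $d\ge3$. We prove that the
regularized path integral converges to a BRST invariant propagator,
eq.~(\ref{limit}). We show that this propagator describes exactly one
particle, eqs.~(\ref{prop}) and (\ref{local}). We then evaluate the sum over
closed paths on the sphere, eq.~(\ref{det}).

The model is as follows. Space-time is $\mathbb R^d$ or the unit sphere
$S^d$, the mass is $m>0$, and we put $r=[d/2]$, $k=[(d-1)/2]$. The spin is a
highest weight $\mu=(\mu_1\ge\dots\ge\mu_k\ge0)$ of the little group
$\Spin(d-1)$, with $h$ nonzero entries.\footnote{For odd $d$, the case
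$\mu_k<0$ follows by reversing the orientation.} To it we associate weights
$\nu^\pm$ of $\Spin(d)$, called the levels, and a number $y$:
\be
\begin{array}{llll}
{\rm (I)}&\mbox{integer spin, }h<r:&\nu^-=(\mu_1,\dots,\mu_h,0,\dots,0),
&y=\frac{d-1}2-h,\\
&&\nu^+=\nu^-+e_{h+1},&\\[1mm]
{\rm (II)}&\mbox{half-integer spin, $d$ even}:&
\nu^\pm=(\mu_1,\dots,\mu_{r-1},\pm\frac12),&y=0,\\[1mm]
{\rm (III)}&\mbox{$d$ odd, }h=r:&\nu^+=\nu^-=\mu,&y=0.
\end{array}
\ee
Here $e_i$ is the $i$th unit weight. The three cases are exhaustive, and in
(III) there is only one level. We also define
\be
\eta=\tfrac12(\nu^++\nu^-),\qquad\delta=|\nu^+-\eta|^2,\qquad
\rho_a=\tfrac d2-a,\qquad\xi=\eta+\rho .
\ee
The particle carries a frame $\Lambda\in\Spin(d)$, whose vectors are
$u_1,v_1,u_2,v_2,\dots$ in this order. Let $n$ be the $(2h+1)$th of them.
The Lagrangian is
\be
{\cal L}=ip\cdot\dot x+i\sum_{a=1}^r\xi_a\,u_a\cdot\dot v_a+N\Phi_N ,
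\label{lag}
\ee
and the constraints are
\be
\Phi_N=m-\frac i\beta\,p\cdot n,\qquad
\Phi_a=p\cdot(u_a-iv_a),\quad a=1,\dots,h .
\label{con}
\ee
The real constant $\beta$ will be fixed below. The equation of motion for $p$
makes $n$ tangent to the path, so the planes $(u_a,v_a)$ with $a\le h$ are
normal to it. In $d=3$ with nonzero spin, the second term of (\ref{lag}) is
Polyakov's torsion term. The $\Phi_a$ are a complex half of the conditions
$p\cdot u_a=p\cdot v_a=0$. Imposing this half takes the place of the
auxiliary variables $t_i$ of \cite{chl}.

We first construct the quantum constraints and their BRST operator. We shall
then show that the path integral produces exactly these operators. Let
$V_\lambda$ be the representation of $\Spin(d)$ with highest weight
$\lambda$, and let $V_\lambda=0$ if $\lambda$ is not dominant. We need two
results of Gelfand and Tsetlin \cite{gt}. The first is the branching rule.
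For weights that are all integral or all half-integral, $V_\lambda$ occurs
in the representation $\tau=(\tau_1,\dots,\tau_{k+1})$ of $\Spin(d+1)$ if and
only if
\be
|\tau_{i+1}|\le\lambda_i\le\tau_i\quad(i\le k),\qquad
|\lambda_r|\le\tau_r\quad(d\mbox{ even}).
\label{br}
\ee
The representation $\sigma$ of $\Spin(d-1)$ occurs in $V_\lambda$ if and only
if (\ref{br}) holds with $\tau=(\infty,\sigma)$. All multiplicities are one.
Note that (\ref{br}) restricts each entry of $\lambda$ separately.

To state the second result, put
\be
\begin{aligned}
\hat\sigma_a&=\sigma_a+\tfrac{d-1}2-a,&\qquad
A_\sigma(z)&=\textstyle\prod_{a=1}^k(z^2-\hat\sigma_a^2),\\
\hat\tau_b&=\tau_b+\tfrac{d+1}2-b,&
A_\tau(z)&=\textstyle\prod_{b=1}^{k+1}(z^2-\hat\tau_b^2).
\end{aligned}
\ee
In the orthonormal Gelfand--Tsetlin basis, the generator $J_{d,d+1}$
preserves $\sigma$ and all lower labels. Its matrix element for
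$\lambda\to\lambda-e_i$ is
\be
C_{\lambda,i}\,|A_\tau(z)A_\sigma(z)|^{1/2},\qquad
z=\lambda_i+\tfrac{d-1}2-i .
\label{gt}
\ee
For odd $d$ and $\lambda_r>0$ its diagonal element is
$C_{\lambda,0}\prod_b\hat\tau_b\prod_a\hat\sigma_a$. The constants $C$ are
nonzero and independent of $\tau$ and $\sigma$. By (\ref{br}), $A_\tau(z)$
is nonzero when both $\lambda$ and $\lambda-e_i$ are allowed for $\tau$, and
similarly for $A_\sigma(z)$.

The generators $J_{j,d+1}$ form a vector. Dividing their blocks by constants,
we obtain covariant maps $D_i(p):V_\lambda\to V_{\lambda-e_i}$ and, for odd
$d$, $D_0(p):V_\lambda\to V_\lambda$, which are linear in $p$. On the
component $\sigma$ with respect to the stabilizer of $p$ they act as
\be
D_i(p)=|p|\,|A_\sigma(z)|^{1/2},\qquad D_0(p)=|p|\prod_a\hat\sigma_a .
\label{D}
\ee
Here $D_i(p)$ is zero if $\sigma$ does not occur in the target.

We introduce ghosts with $\{c_a,\bar c_b\}=\delta_{ab}$, $a,b\le h$. Their
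occupation numbers $\ve_a=c_a\bar c_a\in\{0,1\}$ define a weight
$\ve=\sum_a\ve_ae_a$. The fields take values in
\be
{\cal V}=\bigoplus_\ve{\cal V}_\ve,\qquad
{\cal V}_\ve=V_{\nu^+-\ve}\oplus V_{\nu^--\ve},
\ee
where ${\cal V}_\ve$ has a single summand in case (III). Let
$F=|A_\mu(y)|$. It is nonzero, because $\hat\mu_a>y$ for $a\le h$ and
$0\le\hat\mu_a<y$ for $a>h$. We define
\be
B=F^{-1/2}(D_{h+1}+D_{h+1}^\dagger)\quad\mbox{in (I), (II)},\qquad
B=F^{-1/2}D_0\quad\mbox{in (III)},
\label{B}
\ee
where $D_{h+1}$ maps the upper level to the lower one. For this map $z=y$,
whatever the value of $\ve$. The quantum form of $\Phi_N$ will be $m-iB(p)$,
or $m-B(\nabla)$ in position space, and that of $\Phi_a$ will be $D_a$.

These constraints are abelian:
\be
[D_a,D_b]=0,\qquad[D_a,B]=0,\qquad a,b=1,\dots,h .
\label{alg}
\ee
In flat space this follows from (\ref{D}). At fixed $\sigma$ each operator
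changes at most one entry of $\lambda$, and both its amplitude and the
condition for it to be nonzero depend on that entry alone. On the sphere the
symbols therefore commute, so the commutators contain only
$[\nabla_j,\nabla_l]$. At constant curvature this is a rotation generator.
Each block of a commutator is then a $\Spin(d)$ invariant map
$V_\lambda\to V_{\lambda'}$ with $\lambda'\ne\lambda$, and it vanishes by
Schur's lemma. On both spaces we thus have the BRST operator
\be
Q=\sum_{a=1}^hc_aD_a,\qquad Q^2=0,\qquad[Q,B]=0 .
\label{Q}
\ee

We also need the analogue of (\ref{D}) on the sphere, whose spin frame bundle
is $\Spin(d+1)$. A $V_\lambda$ valued field contains one multiplet of modes
$g\mapsto{\rm pr}_\lambda(g^{-1}\chi)$ for each $\tau$ allowed by (\ref{br}).
Here $\chi$ lies in the representation $\tau$ and ${\rm pr}_\lambda$ projects
on $V_\lambda$. The derivative $\nabla_j$ inserts $J_{j,d+1}$. We contract
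this with the $j$th component of $D_i$ and use (\ref{gt}) and Schur's lemma.
It follows that $D_i(\nabla)$ and $D_0(\nabla)$ act on these modes as
\be
\gamma_{\lambda,i}\,|A_\tau(z)|^{1/2}\qquad\mbox{and}\qquad
\gamma_{\lambda,0}\prod_b\hat\tau_b ,
\label{DS}
\ee
with $\gamma$ independent of $\tau$. Again $D_i$ is zero if $\tau$ is absent
from the target.

In fact $|\gamma|=1$. To see this, recall that the norm modulo compact
operators of a pseudodifferential operator of order zero is the maximal norm
of its principal symbol \cite{kn}. For
$D_i(\nabla)(1+\nabla^\dagger\nabla)^{-1/2}$ the latter is
$\max_\sigma|A_\sigma(z)|^{1/2}$, where $\sigma$ runs over the components
common to source and target. The former is found from (\ref{DS}) with
$\tau=(\tau_1,\sigma)$ and $\tau_1\to\infty$. Since
$\hat\tau_{a+1}=\hat\sigma_a$ and $\nabla^\dagger\nabla\sim\tau_1^2$, it is
the same maximum multiplied by $|\gamma|$. The argument for $D_0$ is
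identical. Consequently
\be
B(p)^2=p^2\,\frac{|A_\sigma(y)|}F,\qquad
-B(\nabla)^2=\frac{|A_\tau(y)|}F
\label{B2}
\ee
on $\mathbb R^d$ and $S^d$ respectively. The only exception is that, in case
(I), $B=0$ on a component that occurs in just one of the two levels.

The cohomology of $Q$ can now be found for each $\tau$. Flat space with
$p\ne0$ is included as $\tau=(\infty,\sigma)$. Suppose that for some $a\le h$
the interval $[\,|\tau_{a+1}|,\tau_a]$ contains both $\mu_a$ and $\mu_a-1$.
Then $D_a$ is an isomorphism from the states with $\ve_a=0$ onto those with
$\ve_a=1$. By (\ref{alg}),
\be
\{Q,\bar c_aD_a^{-1}\}=1 ,
\label{hom}
\ee
and there is no cohomology. If some interval contains neither number, there
are no states at all.

In the remaining case each interval contains exactly one of the two numbers.
Only one $\ve$ then occurs, so $Q=0$ and all states survive. For each $a$ we
have either $\ve_a=0$ and $|\tau_{a+1}|=\mu_a$, or $\ve_a=1$ and
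$\tau_a=\mu_a-1$. The sequence $\ve_a=0$, $\ve_{a+1}=1$ would give
$\mu_a=\mu_{a+1}-1$, which is impossible. Hence the cohomology at ghost
number $q$ consists of the states with $\ve=e_1+\dots+e_q$ and
\be
(\tau_1,\dots,\tau_h,|\tau_{h+1}|)=
(\mu_1-1,\dots,\mu_q-1,\;j,\;\mu_{q+1},\dots,\mu_h),
\label{coh}
\ee
where $j$ takes any value for which $\tau$ is dominant. The other entries of
$\tau$ are restricted only by (\ref{br}) for the rows beyond the $h$th.

We turn to the path integral. As usual, fixing the reparametrizations leaves
an integral over the proper time $T>0$, and we may set $N=1$. Following
Daubechies and Klauder \cite{dk}, we regularize the first order action by
giving the frame a small moment of inertia. The effective Lagrangian has the
matter part
\be
{\cal L}_{matter}={\cal L}+\frac1{4\kappa}|\Lambda^{-1}\dot\Lambda|^2
-\kappa E,\qquad E=|\xi|^2-|\eta|^2+\delta ,
\ee
and the ghost part
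\be
{\cal L}_{ghost}=\sum_{a=1}^h\big[\bar c_a\dot c_a
+\ve_a(2\kappa\rho_a-i\,u_a\cdot\dot v_a)\big].
\ee
The ghost $c_a$ couples to $u_a\cdot\dot v_a$ because $\Phi_a$ is charged
under rotations of the $a$th plane. We also let $\beta=\beta_\ve$ depend on
the occupation numbers.

These numbers are conserved, so the ghost integral is a sum over $\ve$. In
each sector it makes the replacements
\be
\eta^\ve=\eta-\ve,\qquad\xi^\ve=\xi-\ve,\qquad
E^\ve=E-2\rho\cdot\ve=|\xi^\ve|^2-|\eta^\ve|^2+\delta .
\ee
The integral over $p$ imposes $\dot x=n/\beta_\ve$. What remains is a Wiener
integral, which we take as the precise definition of the path integral:
\be
(U_\ve(T)f)(x,\Lambda)=e^{\kappa E^\ve T}\,{\mathbb E}\Big[
\exp\Big(-i\sum_{a=1}^r\xi^\ve_a\int_0^Tu_a\cdot dv_a\Big)
f\big(x(T),\Lambda(T)\big)\Big],
\label{U}
\ee
\be
G_\kappa=\bigoplus_\ve\int_0^\infty dT\,e^{-mT}\,U_\ve(T).
\label{G}
\ee
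The path starts at $(x,\Lambda)$. The frame performs Brownian motion with
generator $\kappa\sum_{j<l}R_{jl}^2$, where $R_{jl}$ rotates the $j$th frame
vector towards the $l$th at unit speed. The integral in the phase is a
Stratonovich integral. On the sphere, $\Lambda$ is measured against a frame
that is parallel along the path. The functions $f$ are even under the
rotation of $\Lambda$ by $2\pi$ for integer spin, and odd for half-integer
spin.

The Feynman--Kac--It\^o formula gives $U_\ve(T)=\exp T(X-\kappa H)$, where
\be
X=\frac{n\cdot\nabla}{\beta_\ve},\qquad
H=-\sum_{j<l}(R_{jl}+i\xi_{jl})^2-E^\ve .
\ee
Here $\xi_{2a-1,2a}=\xi^\ve_a$ and the other $\xi_{jl}$ vanish. The operator
$X$ is anti-Hermitian. By the Peter--Weyl theorem, the functions of $\Lambda$
are spanned by the matrix elements $\langle\Lambda w,\psi\rangle$. In these,
$w,\psi\in V_\lambda$, the vector $w$ has a definite weight $\omega$, and the
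scalar product is antilinear in its first argument. The parity of $f$ selects
$\lambda\in\nu^++\mathbb Z^r$. On such a matrix element
$-\sum R_{jl}^2=\lambda\cdot(\lambda+2\rho)$ and $R_{2a-1,2a}=-i\omega_a$.
Therefore
\be
H=\big(|\lambda-\eta^\ve|^2-\delta\big)+2\,\xi^\ve\cdot(\lambda-\omega).
\label{H}
\ee

The first term of (\ref{H}) is a nonnegative integer, and it vanishes only
for $\lambda=\nu^\pm-\ve$. This is why $\eta$ was placed half way between the
levels. In the second term $\lambda-\omega$ is a sum of simple roots. These
are the $e_i-e_{i+1}$, together with $e_{r-1}+e_r$ for even $d$ or $e_r$ for
odd $d$. For each long simple root $\alpha$ we have $\eta\cdot\alpha\ge0$,
$\rho\cdot\alpha=1$ and $\ve\cdot\alpha\le1$. For $\alpha=e_r$ we have
$\rho_r=\frac12$, and $\ve_r=1$ requires $\eta_r\ge\frac12$. Thus
$\xi^\ve\cdot\alpha\ge0$, and the second term is nonnegative as well.

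When the first term vanishes, $\xi^\ve=\lambda+\rho\mp\frac12e_{h+1}$ in (I)
and (II), and $\xi^\ve=\lambda+\rho$ in (III), with $\lambda$ dominant. Then
$\xi^\ve\cdot\alpha\ge\frac12$ for every simple root. (For $\alpha=e_r$ and
$h+1=r$ one has $\xi^\ve_r=1$.) The second term is then at least $1$ unless
$w$ is the highest weight vector $w_\lambda$. If $P$ is the projector on
$\ker H$, we have shown that
\be
H\ge1-P,\qquad\ker H\cong{\cal V}_\ve ,
\label{gap}
\ee
where $\psi\in V_\lambda$ corresponds to the function
$(\dim V_\lambda)^{1/2}\langle\Lambda w_\lambda,\psi\rangle$. In particular
$\|U_\ve(T)\|\le1$, and (\ref{G}) converges.

Next we project the constraints (\ref{con}) on $\ker H$. For real $p$ and
$\zeta\in\mathbb C^d$,
\be
\langle\Lambda\zeta,p\rangle\langle\Lambda w_\lambda,\psi\rangle
=\langle\Lambda(\zeta\otimes w_\lambda),\,p\otimes\psi\rangle .
\label{cg}
\ee
The product $\mathbb C^d\otimes V_\lambda$ is multiplicity free. The part of
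(\ref{cg}) that lies along the functions
$\langle\Lambda w_{\lambda'},\cdot\,\rangle$ is therefore given by the unique
covariant map $\mathbb C^d\otimes V_\lambda\to V_{\lambda'}$, multiplied by
$\langle\zeta\otimes w_\lambda,w_{\lambda'}\rangle$.

This coefficient is nonzero when $\zeta$ has weight $\lambda'-\lambda$, and
zero for all other weights. Indeed, $\mathbb C^d\otimes w_\lambda$ generates
the tensor product under the lowering operators, so no highest weight vector
can be orthogonal to it. Now $\Phi_a$ corresponds to a $\zeta$ of weight
$-e_a$. The function $p\cdot n$ corresponds to a sum of vectors of weights
$\pm e_{h+1}$ in (I) and (II), and to weight zero in (III). It follows that,
on each level, the projection of $\Phi_a$ from the sector $\ve$ to the sector
$\ve+e_a$ is a nonzero multiple of $D_a(p)$. It also follows that
\be
P\,(p\cdot n)\,P=\beta_\ve B(p)
\label{beta}
\ee
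with a nonzero constant $\beta_\ve$. It is real once the relative phase of
the two levels is suitably chosen. We use (\ref{beta}) to fix the constant in
(\ref{con}), and we take $\beta_\ve=1$ in sectors where $B=0$. Thus
$PXP=B(\nabla)$, and (\ref{Q}) is the BRST operator of the projected
constraints.

We can now remove the regulator. At fixed $p$ in flat space
$\|X\|=|p|/|\beta_\ve|$, and at fixed $\tau$ on the sphere
$\|X\|=\tau_1/|\beta_\ve|$. Let $\phi=G_\kappa f$, so that
$(m+\kappa H-X)\phi=f$ and $\|\phi\|\le\|f\|/m$. Projecting this equation
with $P'=1-P$ and with $P$ gives
\be
(m+\kappa H)P'\phi=P'(f+X\phi),\qquad(m-PXP)P\phi=Pf+PXP'\phi .
\ee
The first equation and (\ref{gap}) imply
$\|P'\phi\|\le\kappa^{-1}(1+\|X\|/m)\|f\|$. By the second, $P\phi$ differs
from $(m-PXP)^{-1}Pf$ by at most $\|X\|\,\|P'\phi\|/m$. Adding the two
estimates, we obtain in every sector
\be
\|G_\kappa-GP\|\le\frac1\kappa\Big(1+\frac{\|X\|}m\Big)^2,\qquad
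G=\frac1{m-B(\nabla)} .
\label{limit}
\ee
This is the value of the path integral. By (\ref{Q}) it satisfies $[Q,G]=0$.

Let us determine its particle content in flat space, where
$G=(m+iB)/(m^2+B^2)$ with $B=B(p)$. Consider first the sector $\ve=0$. By
(\ref{br}) and (\ref{B2}), $B$ is nonzero exactly on the components with
\be
\mu_1\ge\sigma_1\ge\mu_2\ge\dots\ge\mu_h\ge|\sigma_h|>0,\qquad
\sigma_a=0\quad(a>h).
\ee
They give poles at $p^2=-m_\sigma^2$, where
\be
m_\sigma^2=m^2\prod_{a=1}^h\frac{\hat\mu_a^2-y^2}{\hat\sigma_a^2-y^2}\;\ge\;m^2 .
\label{mass}
\ee
Equality holds only when $|\sigma_a|=\mu_a$ for all $a$. The sum over paths
without ghosts therefore contains heavier particles if and only if
$\mu_1>1$. For spin $s>0$ in $d=4$, for example,
\be
\frac{m_\sigma^2}{m^2}=\frac{s(s+1)}{\sigma(\sigma+1)}\quad(\sigma=1,\dots,s)
\qquad\mbox{or}\qquad
\frac{m_\sigma}m=\frac{2s+1}{2\sigma+1}\quad(\sigma=\tfrac12,\dots,s).
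\ee

Now we include the ghosts. Since $\tau_1=\infty$, eq.~(\ref{coh}) allows only
$q=0$ and $|\sigma_a|=\mu_a$ for $a\le h$. Let $\Pi$ be the projector in
${\cal V}_0$ on the components with $|\sigma_a|=\mu_a$ for all $a\le k$. On
these $B^2=p^2$. The only other surviving components occur in the upper level
of case (I) when $h<k$, and they have $|\sigma_{h+1}|=1$. On them $B=0$, so
they do not propagate. Let $\Pi_0$ be their projector. On all remaining
components (\ref{hom}) gives $G=\{Q,Y\}$ with $Y=\bar c_aD_a^{-1}G$. For
$p\ne0$ we have thus found
\be
G(p)=\frac{m+iB(p)}{p^2+m^2}\,\Pi+\frac{\Pi_0}m+\{Q,Y\}.
\label{prop}
\ee
Every heavy pole lies in the BRST exact term.

The physical states can be created by local sources. Let $b$ run over the $K$
distinct eigenvalues other than $1$ of $B(p)^2/p^2$ on ${\cal V}_0$, and put
\be
W(p)=\prod_b\frac{b\,p^2-B(p)^2}{(1-b)\,m^2}
=\Big(-\frac{p^2}{m^2}\Big)^K\Pi .
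\ee
This is a polynomial in $p$, and $QW=0$. For the BRST invariant source $WJ$,
with $J$ arbitrary, the propagator is
\be
\lim_{\kappa\to\infty}G_\kappa(p)\,W(p)
=\frac{\big(m+iB(p)\big)\,W(p)}{p^2+m^2} .
\label{local}
\ee
The numerator is a covariant polynomial. On the mass shell $p=-im\hat p$,
with $\hat p$ a real unit vector, it equals $m(1+B(\hat p))\Pi$. In (I) and
(II) the range of $\Pi$ consists of two copies of $\mu$, which $B(\hat p)$
exchanges. In (III) it consists of $\mu$ and its mirror image, on which
$B(\hat p)=+1$ and $-1$. In all cases the residue is $2m$ times the
orthogonal projector on exactly one copy of $\mu$. The path integral
therefore propagates one particle, of mass $m$ and spin $\mu$.

Finally we consider closed paths on the sphere. For fixed $\tau$ the space of
functions $f$ is finite dimensional. Taking the trace over it with the sign
$(-1)^{\sum\ve_a}$, we obtain from (\ref{limit})
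\be
\lim_{\kappa\to\infty}\int_0^\infty dT\,e^{-mT}\,{\rm Str}_\tau\,U(T)
=\frac\partial{\partial m}\log\Sdet_\tau\big(m-B(\nabla)\big).
\ee
In (I) and (II) the operator $B$ is off-diagonal in the levels. The
superdeterminant is then $m^{n_+-n_-}$ times that of $m^2-B(\nabla)^2$ on the
lower level, where $n_\pm$ are the graded numbers of modes in the two levels.
The power of $m$ is the Jacobian of a constant rescaling of the fields, and
we absorb it in the measure. Let $Z$ be the product over $\tau$ of the
remaining factors, or of $\Sdet_\tau(m-B(\nabla))$ itself in case (III). Since
$Q$ preserves the levels and commutes with $B$, only the cohomology
(\ref{coh}) contributes to $Z$.

In the lower level of (I), eq.~(\ref{br}) forces $\tau_b=0$ for $b>h+1$, and
in (II) and (III) there are no such entries. For the modes (\ref{coh}) the
shifted weights are therefore
\be
(|\hat\tau_1|,\dots,|\hat\tau_{k+1}|)=
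(\hat\mu_1,\dots,\hat\mu_q,\;t,\;\hat\mu_{q+1},\dots,\hat\mu_k),\qquad
t=j+\tfrac{d-1}2-q ,
\ee
and (\ref{B2}) gives $-B(\nabla)^2=t^2-y^2$. This also holds for the mode
$q=h$, $j=0$ of case (I), which is absent from the upper level and has $t=y$.

For $q<h$, dominance of $\tau$ means $\hat\mu_{q+1}<t<\hat\mu_q$, with
$\hat\mu_0=\infty$. For $q=h$ it means $t_0\le t<\hat\mu_h$, where
$t_0=y,1,0$ in cases (I), (II), (III). By Weyl's dimension formula, the
dimension of $\tau$ multiplied by $(-1)^q$ is
\be
g(t)=\frac{2\dim\mu}{(d-1)!}\;t^{\,d-1-2k}\prod_{a=1}^k(t^2-\hat\mu_a^2),
\ee
because exactly $q$ factors in the product are negative.

The ranges just listed cover all $t\ge0$ in the lattice
$\mu_1+\frac{d-1}2+\mathbb Z$, apart from the points $\hat\mu_a$ and, in
(II), the point $0$. (In (I) the lattice points below $y$ are
$\hat\mu_{h+1},\dots,\hat\mu_k$.) At all the omitted points $g$ vanishes. In
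(III) each $t>0$ occurs with both signs of $\tau_{k+1}$, which by (\ref{DS})
give the factors $m\pm it$, while $t=0$ gives a single factor $m$. Collecting
the factors, we find for every spin
\be
Z=\prod_{\substack{t\in\mu_1+\frac{d-1}2+\mathbb Z\\ t\ge0}}
\big(m^2+t^2-y^2\big)^{\theta(t)\,g(t)},
\label{det}
\ee
where $\theta(0)=\frac12$ and $\theta(t)=1$ otherwise. The identity holds
mode by mode. It is therefore preserved by any cutoff on the Casimir operator
of $\Spin(d+1)$, which is $\nabla^\dagger\nabla$ plus a constant on each field.

The factors with $t>\hat\mu_1$ are the transverse modes. The finitely many
others come from the ghosts. For a vector, (\ref{det}) is the determinant of
the Hodge Laplacian plus $m^2$ on transverse one-forms, divided by $m^2$. This
is the Proca result $\det(\Delta_1+m^2)/\det(\Delta_0+m^2)$. For a spinor it
is the Dirac determinant, with eigenvalues
$\pm t=\pm\frac d2,\pm(\frac d2+1),\dots$

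We close with some remarks. The limit $\kappa\to\infty$ also exists on any
closed spin manifold with a smooth gauge field, if the Wilson line is
inserted in (\ref{U}). Indeed, (\ref{gap}) gives
\be
m\|\phi\|^2+\kappa\|P'\phi\|^2\le{\rm Re}\,\langle\phi,f\rangle,\qquad
\phi=G_\kappa f .
\label{en}
\ee
Hence $\phi$ is bounded and $P'\phi\to0$. Testing the equation for $\phi$
against smooth sections of $\ker H$ shows that any weak limit point
$\phi_\infty$ solves $(m-B(\nabla))\phi_\infty=Pf$. An anti-Hermitian first
order operator on a closed manifold is essentially skew-adjoint \cite{che},
so $\phi_\infty=GPf$. Then (\ref{en}) gives
$\limsup\|\phi\|\le\|\phi_\infty\|$, and the convergence is strong. For
$\mu=(\frac12,\dots,\frac12)$ all the ${\cal V}_\ve$ with $\ve\ne0$ vanish and
$B(p)^2=p^2$, so $B(\nabla)$ is the Dirac operator. The classical and
pseudo-classical descriptions of spin $\frac12$ thus give the same propagator
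in every such background. For higher spin we have proved (\ref{alg}) only at
constant curvature, and we make no claim about consistent interactions. The
BRST invariance is a property of the limit, and is not asserted at finite
$\kappa$.

The spin factor was introduced in \cite{pol} and developed by means of
coadjoint orbits and random walks in \cite{as,walk}. Higher spins in three
dimensions were treated in \cite{gov}. The closest recent work is \cite{kgr},
where a bosonic path integral in $d=4$ is shown to give the propagators of
spins $0$, $\frac12$ and $1$, and the explicit extension to higher spin is
left open. There the velocity becomes a generator of $so(5)$, which above
spin one gives the multi-mass equations of Bhabha \cite{bha}. Free higher
spin propagators are of course known from field theory; see \cite{lin} for a
recent treatment. World line actions for general representations are given in
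\cite{bjo}. To our knowledge, a convergent sum over paths with spin factor
that isolates one particle of arbitrary spin has not been given before.

Several of our tools are known. Wiener regularization of spin path integrals
is due to \cite{dk}, and was developed further in \cite{blw}. The $D_i$ are
Stein--Weiss gradients. For half-integral weights in flat space their
commutation relations were proved by Eelbode and \v Sm\'\i d \cite{es}, and
their spectra on spheres are studied in \cite{bra}. The pattern of weights in
(\ref{coh}) is of the kind familiar from Kostant's theorem \cite{kos}.

For symmetric tensors of rank $s$, the ghost factors in (\ref{det}) have
$t-\frac{d-1}2=-1,\dots,s-2$. They are the levels of negative degeneracy that
produce the edge term of the de Sitter partition function \cite{adls,law}.
For general representations, Anninos, Denef, Law and Sun fixed the
corresponding terms by requiring locality and unitarity \cite{adls}. In
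(\ref{det}) such terms are computed from a path integral, for every spin. They
come from the same ghosts that remove the heavy particles (\ref{mass}) in
flat space.

\end{document}
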